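\documentclass[11pt]{amsart}

\usepackage{mathpazo}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{teoalpha}{Theorem}
\renewcommand{\theteoalpha}{\Alph{teoalpha}}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ch}{ch}
\newcommand{\td}{\mathrm{td}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\cx}{\mathbb C}
\newcommand{\rat}{\mathbb Q}
\newcommand{\kbar}{{\bar K}}
\newcommand{\cO}{\mathcal O}
\newcommand{\bH}{\mathbf H}

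\title{Derived equivalent threefolds, determinants, and cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achter, Casalaina-Martin and Vial proved that the derived category of a
threefold over a perfect field determines its cohomology groups, the isogeny
classes of its algebraic representatives and, over a subfield of $\cx$, its
coniveau filtration. We give a simpler proof. Building on an argument of Abuaf,
we replace the Popa--Schnell theorem with a determinant formula for an isogeny
of Picard varieties over the ground field. We also apply the Krull--Schmidt
theorem directly to filtered objects, so that the coniveau filtration need not
be split.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ and $Y$ be smooth projective varieties over a field $K$. Suppose that
they are \emph{derived equivalent}, meaning that there is a $K$-linear exact
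equivalence $\Phi\colon D^b(X)\to D^b(Y)$. Orlov \cite{Orl05} conjectured that
their rational Chow motives then agree. We are concerned with two known results
that support this conjecture. The first holds in every dimension.

\begin{teoalpha}[Popa--Schnell \cite{PS11}; see {\cite[Appendix]{Hon18}} for
$K\ne\cx$]\label{T:pic}
If $X$ and $Y$ are derived equivalent smooth projective varieties over a
perfect field $K$, then $\Pic^0(X)_\red$ is $K$-isogenous to $\Pic^0(Y)_\red$.
\end{teoalpha}

The second is our main subject. The coniveau filtration and the algebraic
representatives $\Ab^i$ are recalled in \S\ref{S:coh} and \S\ref{S:ab}.

\begin{teoalpha}[Achter--Casalaina-Martin--Vial \cite{ACMV19}]\label{T:main}
Let $K$ be a perfect field, let $X$ and $Y$ be derived equivalent smooth
projective threefolds over $K$, and let $i\ge 0$.
\begin{enumerate}
\item[(a)] For every prime $\ell\neq\operatorname{char}K$ there is an
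isomorphism of Galois representations
$H^i(X_\kbar,\rat_\ell)\simeq H^i(Y_\kbar,\rat_\ell)$. When $K\subseteq\cx$,
there is also an isomorphism of Hodge structures
$H^i(X_\cx,\rat)\simeq H^i(Y_\cx,\rat)$.
\item[(b)] When $K\subseteq\cx$, both isomorphisms can be chosen so as to
identify the geometric coniveau filtrations.
\item[(c)] The abelian varieties $\Ab^i(X)$ and $\Ab^i(Y)$ are $K$-isogenous.
\end{enumerate}
\end{teoalpha}

The proof in \cite{ACMV19}, like Honigs's work on zeta functions \cite{Hon18},
starts from the ungraded isomorphism induced by $\Phi$ and cancels the summands
already known to agree. We keep this plan, but remove the two deep inputs with
which it is carried out there.

The first input is Theorem \ref{T:pic}. Its proof in \cite{PS11,Hon18} uses
Rouquier's theorem on $\operatorname{Aut}^0\times\Pic^0$ \cite{Rou11}, the
theorems of Chevalley and Nishi--Matsumura on algebraic groups, and Mukai's
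theory of semi-homogeneous bundles; the constructions must then be descended
to $K$. We show instead, in half a page, that for a suitable line bundle $L$ on
$X$ an isogeny is given by
\[
M\longmapsto \det\Phi^{-1}\bigl(\Phi(L)\otimes M\bigr)\otimes L^{-1}.
\]
This formula is visibly defined over $K$, in any characteristic.

The closest earlier argument is Abuaf's proof of Theorem \ref{T:pic} over
algebraically closed fields of characteristic zero
\cite[Thm.~3.0.14(1)]{Abu17}, in which $\Pic^0(Y)$ acts on a component of
Inaba's moduli space of simple complexes. The choice of $L$, and the proof that
$\Phi(L)$ has finite stabilizer in $\Pic^0(Y)$, are due to Abuaf. What we add is
the formula above. It makes the moduli space unnecessary, and it gives the
rationality over $K$ that Theorem \ref{T:main} requires. (Determinants of
Fourier--Mukai transforms are a familiar tool elsewhere; see e.g.\
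\cite{Yos01}.)

The second input is the splitting of the coniveau filtration over subfields of
$\cx$ \cite[Cor.~4.4]{ACMV20}, which rests on Andr\'e's theory of motivated
cycles. It serves to assemble separate isomorphisms between the steps of two
filtrations into one filtered isomorphism. We cancel in a category of filtered
objects, so that nothing has to be assembled, and (a) and (b) come from the same
computation. A by-product is that the $\ell$-adic part of (b) holds over every
perfect field (Remark \ref{R:perfect}).

About derived categories we quote only that equivalences have kernels and that
line bundles generate. The other tools are classical: Riemann--Roch, the moving
lemma, the Lefschetz theorems, and the Krull--Schmidt theorem. No result of
\cite{Abu17,ACMV19,ACMV20,Hon18,PS11} is assumed.

We mention some recent work over $\cx$. Abuaf \cite{Abu26a,Abu26b} derives the
invariance of several Hodge numbers, including $h^{1,0}$ and $h^{2,0}$, from the
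Hodge--Riemann relations. Ma, Tu and Yang \cite{MTY26} show that for threefolds
the middle component of the Mukai vector of the kernel need not be an
isomorphism of motives, even after twisting by line bundles. This rules out the
most direct alternative to cancellation.

\subsection*{Notation}
The field $K$ is perfect, and $\kbar$ is an algebraic closure, taken inside
$\cx$ when $K\subseteq\cx$. Varieties are smooth, projective and connected, but
need not be geometrically connected. As in \cite{ACMV19}, $H^i(X)$ stands either
for the Galois representation $H^i(X_\kbar,\rat_\ell)$ or, when
$K\subseteq\cx$, for the Hodge structure $H^i(X_\cx,\rat)$.

We fix an equivalence $\Phi\colon D^b(X)\to D^b(Y)$ with quasi-inverse $\Psi$.
Every such equivalence is a Fourier--Mukai functor, with a kernel that is unique
up to isomorphism \cite[\S3.2]{Orl03}. Let $\mathcal E$ and $\mathcal F$ be the
kernels of $\Phi$ and $\Psi$. Their two convolutions are $\cO_{\Delta_X}$ and
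$\cO_{\Delta_Y}$. They therefore also define inverse equivalences over $\kbar$,
which commute with Galois conjugation and are again written $\Phi$ and $\Psi$.
All operations on complexes are derived.

\section{Derived equivalence and Picard varieties}\label{S:pic}

In this section the dimension is arbitrary. We use the determinant of a perfect
complex, which is a line bundle whose formation commutes with pullback. For a
coherent sheaf $\mathcal G$ of rank $r$ and a line bundle $M$ on a smooth
variety, $\det(\mathcal G\otimes M)\simeq\det\mathcal G\otimes M^{\otimes r}$.

\begin{proof}[Proof of Theorem \ref{T:pic}]
Put $A=\Pic^0(X)_\red$ and $B=\Pic^0(Y)_\red$. It suffices to find a
$K$-homomorphism $f\colon B\to A$ with finite kernel, since by symmetry we then
have $\dim A=\dim B$.

The objects of $D^b(X)$ whose image under $\Phi$ has only torsion cohomology
sheaves form a thick subcategory, which does not contain $\Psi(\cO_Y)$. No
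proper thick subcategory contains all line bundles \cite[Thm.~4]{Orl09}. Hence
there is a line bundle $L$ on $X$ such that $G:=\Phi(L)$ has a cohomology sheaf
$\mathcal G$ of rank $r>0$. For $M\in B(\kbar)$, set
\begin{equation}\label{E:f}
f(M):=\det\Psi(G\otimes M)\otimes L^{-1}.
\end{equation}

We first check that $f$ is a $K$-homomorphism. Let $\mathcal P$ be a Poincar\'e
bundle on $(Y\times B)_\kbar$, and let $Q$ be the direct image of
$\mathcal F\otimes G\otimes\mathcal P$ under the projection
$(X\times Y\times B)_\kbar\to(X\times B)_\kbar$. This projection is smooth and
proper, so $Q$ is perfect and its restriction to $X_\kbar\times\{M\}$ is
$\Psi(G\otimes M)$. Thus $f$ is the morphism from $B_\kbar$ to the Picard scheme
of $X_\kbar$ defined by the line bundle $\det Q\otimes L^{-1}$. Since $f(0)=0$
and $B_\kbar$ is connected and reduced, $f$ factors through $A_\kbar$, and it is
a homomorphism by rigidity. Formula \eqref{E:f} commutes with $\Gal(\kbar/K)$,
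so $f$ is defined over $K$.

We now bound the kernel. The restriction of $Q$ to $X_\kbar\times\{0\}$ is $L$.
At each point of this subscheme the fibre of $Q$ is therefore one-dimensional
and in degree $0$, so a minimal free complex representing $Q$ there is a single
free module of rank one in degree $0$. As $X$ is proper, $Q$ is a line bundle on
$X_\kbar\times U$ for some open neighbourhood $U$ of $0$. For $M\in U(\kbar)$
the complex $\Psi(G\otimes M)$ is thus its own determinant, and
\[
f(M)=0
\ \Longrightarrow\ \Psi(G\otimes M)\simeq L
\ \Longrightarrow\ G\otimes M\simeq G
\ \Longrightarrow\ \mathcal G\otimes M\simeq\mathcal G
\ \Longrightarrow\ M^{\otimes r}\simeq\cO.
\]
The group $\ker f$ meets a neighbourhood of its origin in a finite set, so it is
finite.
\end{proof}

\begin{cor}\label{C:low}
We have $H^0(X)\simeq H^0(Y)$ and $H^1(X)\simeq H^1(Y)$.
\end{cor}

\begin{proof}
The field $\Gamma(Y,\cO_Y)$ embeds over $K$ into
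$\operatorname{End}(\Phi(\cO_X))\simeq\Gamma(X,\cO_X)$, and vice versa. These two
finite extensions of $K$ are therefore isomorphic, and they determine $H^0$. By
the Kummer sequence (resp.\ the exponential sequence), $H^1(X)(1)$ is the
rational Tate module (resp.\ the first rational homology) of $\Pic^0(X)_\red$.
The second assertion thus follows from Theorem \ref{T:pic}.
\end{proof}

\section{Derived equivalent threefolds and filtered cohomology}\label{S:coh}

From now on $X$ and $Y$ are threefolds. Consider the correspondences of mixed
degree
\[
\gamma=p_X^*\td_X\cdot\ch(\mathcal E)\in\CH^*(X\times Y)_\rat,\qquad
\delta=p_Y^*\td_Y\cdot\ch(\mathcal F)\in\CH^*(Y\times X)_\rat .
\]
As is well known (cf.\ \cite{Orl05}), they are inverse to each other:
\begin{equation}\label{E:inverse}
\delta\circ\gamma=p_1^*\td_X\cdot\ch(\cO_{\Delta_X})=[\Delta_X],
\qquad\text{and likewise}\qquad \gamma\circ\delta=[\Delta_Y].
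\end{equation}
The first two equalities are Grothendieck--Riemann--Roch for the projection
$X\times Y\times X\to X\times X$ and for the diagonal embedding.

The step $\N^jH^i(X)$ of the \emph{geometric coniveau filtration} consists of
the classes that vanish outside some closed subset of $X$ of codimension at
least $j$. Closed subsets of $X_\kbar$ give the same filtration, since each has
only finitely many Galois conjugates. By purity, $\N^jH^i(X)=0$ for $2j>i$, and
$\N^jH^{2j}(X)(j)$ is spanned by the classes of codimension-$j$ cycles on
$X_\kbar$.

We work with \emph{pairs} $(V,W)$, where $V$ is a finite-dimensional Galois
representation (resp.\ a rational Hodge structure) and $W\subseteq V$ is a
subobject. A morphism $(V,W)\to(V',W')$ is a morphism $V\to V'$ carrying $W$
into $W'$. The Krull--Schmidt theorem says that, in a linear additive category
with finite-dimensional Hom spaces in which idempotents split, every object is a
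finite sum of indecomposables, unique up to order and isomorphism
\cite[\S4]{Kra15}. It applies to pairs, because an idempotent $e$ of $(V,W)$ has
image $(eV,eW)$. Counting indecomposable summands gives
\begin{equation}\label{E:KS}
P\oplus R\simeq P'\oplus R\ \Longrightarrow\ P\simeq P',
\qquad\qquad
P^{\oplus2}\simeq (P')^{\oplus2}\ \Longrightarrow\ P\simeq P'.
\end{equation}
The pairs of interest are
\[
\bH^i(X):=\bigl(H^i(X)(m),\ \N^mH^i(X)(m)\bigr),\qquad m=\lfloor i/2\rfloor .
\]
We need two standard facts about them, and include the proofs. For the first,
compare \cite{AK07}.

\begin{lem}\label{L:corr}
A correspondence $\Gamma\in\CH^{3+c}(X\times Y)_\rat$ maps $\N^jH^i(X)$ into
$\N^{j+c}H^{i+2c}(Y)(c)$. In particular, it induces a morphism
$\bH^i(X)\to\bH^{i+2c}(Y)$.
\end{lem}

\begin{proof}
Let $\alpha$ be supported on a closed subset $Z$ of codimension at least $j$.
Working over $\kbar$, use Chow's moving lemma \cite{Rob72} to represent $\Gamma$
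by a cycle meeting $Z\times Y$ properly. Then $p_X^*\alpha\cup[\Gamma]$ is
supported on $T=(Z\times Y)\cap|\Gamma|$, and $\dim T\le 3-j-c$. Its direct image
$\Gamma_*\alpha$ is supported on $p_Y(T)$, which has codimension at least $j+c$.
\end{proof}

\begin{lem}\label{L:lef}
Let $h$ be an ample class on $X$, and let $0\le i\le2$. Cup product with
$h^{3-i}$ is a morphism $\bH^i(X)\to\bH^{6-i}(X)$ that is bijective on the
ambient spaces. It is an isomorphism of pairs if $i\le1$ or if $K\subseteq\cx$.
\end{lem}

\begin{proof}
It is a morphism by Lemma \ref{L:corr}, applied to $\Delta_*(h^{3-i})$ on
$X\times X$. Bijectivity is the hard Lefschetz theorem
\cite[Thm.~4.1.1]{Del80}. It remains to prove surjectivity on the subobjects.
For $i\le1$ this is automatic, as the subobject of the source is the whole
space.

Let $i=2$ and $K\subseteq\cx$, and let $C\subset X_\kbar$ be a curve. In Betti
cohomology $[C]=h\cup d$, where $d$ is a rational $(1,1)$-class. By the
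Lefschetz $(1,1)$-theorem and the equality $\NS(X_\cx)=\NS(X_\kbar)$, we have
$d=[D]$ for a $\rat$-divisor $D$ on $X_\kbar$. By the comparison isomorphism,
$[C]=h\cup[D]$ holds in $\ell$-adic cohomology too.
\end{proof}

The pair $\bH^i(X)$ records the whole coniveau filtration of $H^i(X)$. Indeed
$\N^{m+1}H^i(X)=0$, while $\N^{m-1}H^i(X)=H^i(X)$. The latter is trivial for
$i\le3$; for $i\ge4$ every class is a multiple of $h^{i-3}$, and $i-3\ge m-1$.
Parts (a) and (b) of Theorem \ref{T:main} are therefore contained in the
following statement.

\begin{pro}\label{P:coh}
For every $i$ we have $H^i(X)\simeq H^i(Y)$. If $i$ is odd or $K\subseteq\cx$,
then $\bH^i(X)\simeq\bH^i(Y)$.
\end{pro}

\begin{proof}
By \eqref{E:inverse} and Lemma \ref{L:corr}, $\gamma$ induces isomorphisms of
pairs
\begin{equation}\label{E:total}
\bigoplus_{i\text{ odd}}\bH^i(X)\simeq\bigoplus_{i\text{ odd}}\bH^i(Y),
\qquad
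\bigoplus_{i\text{ even}}\bH^i(X)\simeq\bigoplus_{i\text{ even}}\bH^i(Y).
\end{equation}
If $K$ is not a subfield of $\cx$, replace each pair $(V,W)$ of even degree by
$(V,0)$ for the rest of this proof. By Lemma \ref{L:lef} we then have
$\bH^i\simeq\bH^{6-i}$ in all cases, and \eqref{E:total} becomes
\begin{align*}
\bH^1(X)^{\oplus2}\oplus\bH^3(X)&\simeq\bH^1(Y)^{\oplus2}\oplus\bH^3(Y),\\
\bH^0(X)^{\oplus2}\oplus\bH^2(X)^{\oplus2}&\simeq
\bH^0(Y)^{\oplus2}\oplus\bH^2(Y)^{\oplus2}.
\end{align*}
For $i=0,1$ we have $\bH^i=(H^i,H^i)$, so Corollary \ref{C:low} gives
$\bH^i(X)\simeq\bH^i(Y)$. Now \eqref{E:KS} gives the cases $i=2,3$, and
$\bH^i\simeq\bH^{6-i}$ gives the others.
\end{proof}

\begin{rem}\label{R:perfect}
Although Theorem \ref{T:main} does not require it, the $\ell$-adic pairs
$\bH^i(X)$ and $\bH^i(Y)$ are isomorphic for all $i$ over any perfect field.
Only $i=2,4$ need an argument. Let $\Num^j$ be the Galois module of
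codimension-$j$ cycles over $\kbar$ modulo numerical equivalence, tensored with
$\rat_\ell$. Numerically trivial divisors are homologically trivial, and the form
$(a,b)\mapsto\deg(a\cdot b\cdot h)$ is non-degenerate on $\Num^1$ by the Hodge
index theorem. Hence $\Num^1=\N^1H^2(1)$, and its orthogonal for this form is a
Galois-stable complement in $H^2(1)$.

Since $\Num^{3-j}$ is dual to $\Num^j$, we also have $\Num^2\simeq\Num^1$ and
$\Num^3\simeq\Num^0=H^0$. As $\gamma$ induces an isomorphism on
$\bigoplus_j\Num^j$, we get $\Num^1(X)\simeq\Num^1(Y)$ from \eqref{E:KS}.
Cancelling this summand from $H^2(X)(1)\simeq H^2(Y)(1)$ shows that the
complements are isomorphic too, so $\bH^2(X)\simeq\bH^2(Y)$. Finally, cancelling
$\bH^0$, $\bH^2$ and $\bH^6$ in \eqref{E:total} gives
$\bH^4(X)\simeq\bH^4(Y)$.
\end{rem}

\section{Derived equivalence and algebraic representatives}\label{S:ab}

Let $\A^i(X_\kbar)\subseteq\CH^i(X_\kbar)$ be the subgroup of algebraically
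trivial classes. A homomorphism $\phi$ from $\A^i(X_\kbar)$ to the
$\kbar$-points of an abelian variety is \emph{regular} if
$t\mapsto\phi(Z_t-Z_{t_0})$ is a morphism for every pointed smooth connected
$\kbar$-scheme of finite type $(T,t_0)$ and every $Z\in\CH^i(T\times X_\kbar)$.
The \emph{algebraic representative} is the abelian variety $\Ab^i(X)$ over $K$
equipped with a surjective, Galois-equivariant homomorphism
\[
\phi^i_X\colon\A^i(X_\kbar)\longrightarrow\Ab^i(X)(\kbar)
\]
that is initial among regular homomorphisms. For $i=1$ it is $\Pic^0(X)_\red$.
For $i=3$ it is the Albanese variety, which is dual, hence $K$-isogenous, to
$\Pic^0(X)_\red$. For $i=2$ it was constructed over $\kbar$ in \cite{Mur85} and
over $K$ in \cite[Thm.~4.4]{ACMV17}. For all other $i$ it is zero.

With Theorem \ref{T:pic} proved, the last part of Theorem \ref{T:main} is a
formal consequence of this universal property, as in \cite{ACMV19}.

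\begin{proof}[Proof of Theorem \ref{T:main}(c)]
Let $\Gamma\in\CH^{3+c}(X\times Y)$. The homomorphism
$\phi_Y^{i+c}\circ\Gamma_*$ is regular, because
$\Gamma_*(Z_t)=(\Gamma\circ Z)_t$. So there is a unique homomorphism
$u_\Gamma\colon\Ab^i(X)_\kbar\to\Ab^{i+c}(Y)_\kbar$ with
$u_\Gamma\circ\phi^i_X=\phi_Y^{i+c}\circ\Gamma_*$. Since $\phi_X^i$ is
surjective, this identity shows that $u_\Gamma$ is Galois-equivariant, hence
defined over $K$. It also shows that $\Gamma\mapsto u_\Gamma$ respects sums,
composition and identities.

Rational correspondences therefore act on $\prod_i\Ab^i$ in the category of
abelian varieties over $K$ up to isogeny. By \eqref{E:inverse}, $\gamma$ acts
invertibly, so there is a $K$-isogeny
\[
\bigl(\Pic^0(X)_\red\bigr)^2\times\Ab^2(X)\ \longrightarrow\
\bigl(\Pic^0(Y)_\red\bigr)^2\times\Ab^2(Y).
\]
The Picard factors are $K$-isogenous by Theorem \ref{T:pic}, which settles
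$i=1,3$. Poincar\'e's complete reducibility theorem allows us to cancel them,
which settles $i=2$.
\end{proof}

\end{document}
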